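# A proof of Rubel's conjecture on asymptotic paths of an entire function and its derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every transcendental entire function has a path to infinity along which the function and all its derivatives tend to infinity, each faster than every power of $|z|$.

## 1. Introduction

By Iversen's theorem, a nonconstant entire function tends to $\infty$ along some path. Rubel conjectured that, for transcendental $f$, one path serves for $f$ and all its derivatives; see [LR] and [Gu, Question 3.15]. The best previous results give a path $\gamma$ to $\infty$ with

$$
\lim_{z\to\infty,\ z\in\gamma}\frac{\log|f^{(m)}(z)|}{\log|z|}=+\infty,\qquad
\int_\gamma |f^{(m)}|^{-\lambda}\,|dz|<\infty\quad\text{for all }\lambda>0, \tag{1}
$$

in the following cases:

* for $m=0$ and arbitrary transcendental $f$ (Lewis, Rossi and Weitsman [LRW]);
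* for all $m$, if $f$ has finite order (Langley [L1]);
* for all $m$, if $f^{-1}$ has a logarithmic singularity over $\infty$, in particular in the Eremenko–Lyubich class (Langley [L2]).

The general problem is recorded as open in [L2], even for the pair $f,f'$. For related questions about sequences in plane domains, see [Go] and [Ma]. We remove all restrictions on $f$, and add a comparison between $f^{(m)}$ and $f$.

**Theorem.** *Let $f$ be a transcendental entire function. There is a path $\gamma$ tending to $\infty$ such that, for every $m\ge0$, (1) holds and*

$$
\liminf_{z\to\infty,\ z\in\gamma}\frac{\log|f^{(m)}(z)|}{\log|f(z)|}\ge1. \tag{2}
$$

The function $e^z$ shows that (2) is sharp. Subtracting principal parts extends the theorem to transcendental meromorphic functions with finitely many poles.

**Method.** Inequality (2) is a path version of the theorem of Bergweiler and Eremenko [BE] that every large $w$ has a preimage at which $|f'|\ge|w|^{1-\varepsilon}$. They rescale at the distance where the function reaches a prescribed large value. That distance is at most $|w|^{o(1)}$, so differentiation costs little. They also use Harnack's inequality on maximal discs to turn bounds for $\log|f|$ into derivative bounds.

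We use a similar rescaling and similar derivative bounds, building the path in stages as in [LRW]. Each step raises $U=\log|f^{(n)}|$ by about $(\log U)^{10}$. The difficulty is that the scales may shrink arbitrarily fast while a lower derivative slowly decreases. The usual harmonic measure estimate bounds its total loss only by a divergent series. Proposition 1 improves this to a convergent series for one chosen derivative. Proposition 2 shows that only one derivative needs this protection at a time.

## 2. Tools

Constants $C,c>0$ are absolute in this section. Later they may depend on a fixed integer $n$. For the classical results used here, see [D] and [GM].

Let $\varphi:\mathbb D\to W\subset\mathbb C$ be conformal with $\varphi(0)=0$. For a dyadic arc $I\subset\mathbb T$ of normalized length $|I|$, put

$$
S_I=\varphi\{t\xi:\xi\in I,\ 1-|I|\le t<1\},\qquad
Q_I=\varphi\{t\xi:\xi\in I,\ 1-|I|\le t\le1-|I|/2\}.
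$$

Let $z_I\in Q_I$ be the image of the centre of the latter box, with $z_{\mathbb T}=0$. Put $d_I=\operatorname{dist}(z_I,\partial W)$, and let $Q_I^*$ be the hyperbolic $1$-neighbourhood of $Q_I$.

By Koebe's theorems, $Q_I$ has diameter at most $Cd_I$ and contains a disc of radius $cd_I$, and $Q_I^*$ contains the Euclidean $cd_I$-neighbourhood of $Q_I$. Adjacent boxes have comparable $d_I$, and

$$
d_J\le C(|I|/|J|)^2d_I\qquad(J\subset I). \tag{3}
$$

Let $p_a(E)$ be the probability that Brownian motion from $a$ hits $E$ before leaving $W$, and write $p=p_0$. Let $u:W\to(0,\infty]$ be continuous and superharmonic, with area mean $u_I$ over $Q_I$. We use three standard facts.

* **(P1)** We have $p_a(\{u\ge t\})\le u(a)/t$. By the weak Harnack inequality, $u_I\le C\inf_{Q_I^*}u$, and every subharmonic $v\le u$ satisfies $v\le Cu_I$ on $Q_I^*$.
* **(P2)** We have $p(S_I)\le C|I|$. If $I\ne\mathbb T$, then $p(S_I\cap\{u\ge1\})\le C|I|u_I$.
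* **(P3)** (Hall's lemma.) Every family of dyadic arcs satisfies $|\bigcup I|\le Cp(\bigcup Q_I)$.

For the second part of (P2), note that Green's function satisfies $\mathcal G(0,x)\le C|I|\mathcal G(a,x)$ for $a\in Q_I$ and $x\in S_I$. Integration against equilibrium measures gives $p(E)\le C|I|p_a(E)$ for closed $E\subset S_I$. Now use (P1).

**Lemma 1.** *For $0<\varepsilon\le1$ and $\xi\in I$, let $\Sigma_\varepsilon(\xi)$ be the sum of $d_J$ over the dyadic arcs with $\xi\in J\subset I$ and $|J|\le\varepsilon|I|$. The mean of $(\Sigma_\varepsilon/d_I)^{1/5}$ over $I$ is at most $C\varepsilon^{1/10}$.*

*Proof.* Put $F=(\varphi-z_I)/d_I$ and $F^*(\xi)=\sup_{1-|I|\le t<1}|F(t\xi)|$. Normalized univalent functions are uniformly bounded in $H^{4/9}$. After a disc automorphism, the nontangential maximal theorem therefore shows that $(F^*)^{4/9}$ has mean at most $C$ on $I$.

Let $\sigma(\xi)$ be the spherical length of the curve $F(t\xi)$, $1-\varepsilon|I|\le t<1$. The image of $F$ has bounded spherical area, so by Cauchy–Schwarz $\sigma^2$ has mean at most $C\varepsilon$ on $I$. Finally $\Sigma_\varepsilon/d_I\le C(1+(F^*)^2)\sigma$. Apply Hölder's inequality with exponents $10/9$ and $10$. ∎

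**Lemma 2.** *Let $R>0$ and $0<\theta\le1$. Let $(I_k)$ be a list of arcs, with repetitions allowed, such that $d_{I_k}\le\theta R$ and each disc of radius $R$ contains $z_{I_k}$ for at most $\nu$ indices $k$. Then $\sum|I_k|\le C\nu$. If $R\le d_{\mathbb T}/4$, then $\sum|I_k|\le C\nu\theta^{1/2}$.*

*Proof.* Let $b_k\in\partial W$ be nearest to $z_{I_k}$. At most $C\nu$ indices have $|b_k|\le3R$, and none do if $R\le d_{\mathbb T}/4$. For the others, Beurling's projection theorem gives

$$
|I_k|\le C\mathcal G(0,z_{I_k})\le C\theta^{1/2}\sup_{|z-b_k|=2R}\mathcal G(0,z)\le C\theta^{1/2}\,\omega_0(\{|x-b_k|<6R\}),
$$

where $\omega_a$ is harmonic measure on $\partial W$. To see the last inequality, let $|z-b_k|=2R$ and $|a-b_k|=3R$. Then $\mathcal G(a,z)\le C$ by Koebe and $\omega_a(\{|x-b_k|<6R\})\ge c$ by Beurling. Apply the maximum principle in $a$ outside this circle. The discs of radius $6R$ have overlap at most $C\nu$, so summing proves the lemma. ∎

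The boxes have disjoint interiors, so in particular

$$
\sum_{R/2<d_I\le R}|I|\le C\qquad(R>0). \tag{4}
$$

**Lemma 3.** *Let $W$ be a bounded domain, $y$ entire, and $v=\log|y|\le M$ on $W$. Let $E$ be a finite union of relatively closed sets $E_k\subset W$, let $a\in W\setminus E$, and let $\alpha<v(a)$. Suppose that $(v-\alpha)^+\le M_k$ on $E_k$ and*

$$
\sum_k M_k\,p_a(E_k)\le (v(a)-\alpha)/2.
$$

*Then there are paths from $a$ in $\{z\in W\setminus E:v>\alpha\}$ that end arbitrarily near $\partial W$ and have length at most $9\operatorname{diam}(W)(M-\alpha)/(v(a)-\alpha)$.*

*Proof.* Let $W_1$ be the component of this set containing $a$. Represent $v(a)-\alpha$ by harmonic measure on $\partial W_1$. The hypothesis shows that $\partial W\cap\partial W_1$ has measure at least $q=(v(a)-\alpha)/(2(M-\alpha))$. Hence the harmonic measure $\omega$ at $a$ of a sufficiently large smooth domain $W_2\Subset W_1$ gives mass at least $q/2$ to a prescribed neighbourhood of $\partial W$.

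Green's function of $W_2$ is $\mathcal G(z)=\int\log|z-x|\,d\omega(x)-\log|z-a|$. Thus $\iint_{W_2}|\nabla\mathcal G|\le4\pi\operatorname{diam}W$. The inner distance $\lambda$ from $a$ in $W_1$ is locally $1$-Lipschitz, so

$$
\int\lambda\,d\omega=-\frac1{2\pi}\iint_{W_2}\nabla\lambda\cdot\nabla\mathcal G\le2\operatorname{diam}W.
$$

Some point of the prescribed neighbourhood therefore has $\lambda\le4\operatorname{diam}(W)/q$. ∎

## 3. Raising a derivative with almost no loss in the function

Fix $n\ge1$. All statements are for $U$ sufficiently large in terms of $n$. Put

$$
\ell=\log U,\qquad \Delta=\ell^{10},\qquad L=U/\ell,\qquad \delta=\ell^6/L,\qquad b=42n.
$$

Let $1\le m\le n$, let $y$ be entire, and put $g=y^{(m)}$. Where $y,\dots,y^{(m)}$ are nonzero, define the *scales* and the *defect* of $(y,m)$ by

$$
\rho_l=|y^{(l)}/g|^{1/(m-l)}\quad(0\le l<m),\qquad D=\max_{0\le l<m}\log(\rho_l/\rho_0)\ge0.
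$$

We repeatedly use Taylor's formula along a path, for $y$ and for its derivatives:

$$
y(z)=\sum_{l<m}y^{(l)}(x)\frac{(z-x)^l}{l!}+\int_x^z\frac{(z-\zeta)^{m-1}}{(m-1)!}\,g(\zeta)\,d\zeta. \tag{5}
$$

**Lemma 4.** *Suppose that a path of length at most $\Lambda$, on which $|g|\le G$, joins points $z,z'$ where $D$ is defined. Assume that $e^\Delta/2\le G/|g(z)|\le2e^\Delta$, $|g(z')|\ge G/2$ and $|y(z')|\ge|y(z)|/4$. Then*

$$
D(z')\le\max\{0,\ D(z)-c\Delta,\ \log(C\Lambda/\rho_0(z'))\}.
$$

*Proof.* We may assume $m\ge2$. Put $P=\rho_0(z)e^{D(z)-\Delta/(m-1)}$. For $1\le l<m$ we have $|y^{(l)}(z)|\le2GP^{m-l}$, so (5) gives $\rho_l(z')\le C\max(P,\Lambda)$. On the other hand, $\rho_0(z')\ge c\rho_0(z)e^{-\Delta/m}$. ∎

**Proposition 1.** *Suppose that $y(0)=1$, $g(0)\ne0$, and*

$$
|y^{(l)}(0)|\le e^{4n\Delta}|y^{(i)}(0)|\qquad(0\le i<l\le m). \tag{6}
$$

*Let $e^\Delta/2\le G/|g(0)|\le2e^\Delta$. Suppose that the component $\Omega$ of $\{|g|<G\}$ containing $0$ has $\operatorname{dist}(0,\partial\Omega)\le2$. Then there is a path in $\Omega$ of length at most $U^{23}$, from $0$ to a point $z'$ with $|g(z')|\ge G/2$, on which*

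$$
|y|\ge1/2,\qquad |y^{(i)}|\ge e^{-L}|y^{(i)}(0)|\quad(1\le i\le m). \tag{7}
$$

*Moreover, one of the following holds.*

* **(A)** $\log|y(z')|\ge\Delta^4/(4L)$.
* **(B)** $D(z')\le\max\{D(0)-c\Delta,\,b\ell\}$ *and* $\log|y(z')|\ge-C\Delta^2/L$. *If $D(0)\le2b\ell$, then in fact $\log|y(z')|\ge-\delta$.*

*Proof.* **Step 1: two subdomains.** Let $\psi:\mathbb D\to\Omega$ be conformal with $\psi(0)=0$. The radial length $\int_0^1|\zeta\psi'(t\zeta)|\,dt$ is log-subharmonic in $\zeta$. By Lemma 1, its fifth root has bounded circular means, and hence a harmonic majorant. We obtain a positive harmonic function $h$ on $\Omega$, with $h(0)\le C$, such that each $z$ is joined to $0$ in $\Omega$ by a path of length at most $h(z)^5$.

Let $\Omega_0$ be the component of $\{h<U^4\}$ containing $0$. It lies in $\{|z|<U^{20}\}$. Put

$$
v_i=\log|y^{(i)}/y^{(i)}(0)|,\qquad v=v_0,\qquad M=(4n+3)\Delta.
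$$

By (5) and (6), $v_i\le M-1$ on $\Omega_0$ for $0\le i\le m$. The function

$$
w=L^{-1}\sum_{i=1}^m(M-v_i)
$$

is superharmonic on $\Omega_0$, with $w\ge1/L$ and $w(0)\le C\Delta/L$. Where $w<1$, the derivative bounds in (7) hold.

Let $W$ be the component of $\{z\in\Omega_0:v<\Delta^4w\}$ containing $0$. By the maximum principle, $\Omega$, $\Omega_0$ and $W$ are simply connected. We use the notation of Section 2 for $W$.

**Step 2: derivative bounds on boxes.** Put $a_I=d_I^m\max_{Q_I}|g|$. For $1\le i\le m$, Cauchy's estimate and (P1) give

$$
a_I\le Cd_I^i\sup_{Q_I^*}|y^{(i)}|\le\exp\big(C\Delta-c(M-v_i)_I\big).
$$

Consequently

$$
Lw_I\le C\big(\Delta+\log^+(1/a_I)\big). \tag{8}
$$

Put $B=n(2bn+43)$, and call $I$ *live* if $a_I\ge U^{-B}$. From (8), (P1) and the definition of $W$,

$$
w_I\le C\Delta/L,\qquad v\le C\Delta^5/L\ \text{ on }Q_I^*,\qquad\text{if $I$ is live or }I=\mathbb T. \tag{9}
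$$

Cauchy's estimate now gives $a_I\le C$ for live arcs. Hence

$$
a_I\le C\quad\text{for all }I. \tag{10}
$$

**Step 3: a negligible set.** Put $d_*=e^{-M}$, so that $Gd_*^m\le e^{-\Delta}$. Let $\mathcal B$ consist of $\mathbb T$ and all arcs with $d_I\ge d_*$. It contains every live arc, and $\sum_{I\in\mathcal B}|I|\le C\Delta$ by (4).

Call $K$ *exceptional* if, for some $I\in\mathcal B$ containing $K$, one of the inequalities

$$
\sum_{K\subset J\subset I}d_J\le U^{40}d_I,\qquad
\sum_{K\subset J\subset I,\ |J|\le U^{-40}|I|}d_J\le d_I \tag{11}
$$

fails. By Lemma 1, the arcs $K$ failing for a given $I$ cover measure at most $CU^{-4}|I|$. Let $N$ be the union of $S_K$ over all exceptional $K$. It is relatively closed, and (P2), applied to the maximal exceptional arcs, gives

$$
p(N)\le U^{-3}. \tag{12}
$$

Let $z\in W\setminus N$, say $z\in Q_K$. The *chain* of $z$ is the sequence of dyadic arcs from $\mathbb T$ down to $K$. The hyperbolic geodesic from $0$ to $z$ runs through their boxes and has length at most $U^{41}d_{\mathbb T}$.

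For a point $x\in Q_I$ of this geodesic, let $s$ be the remaining length to $z$. Then $s\le U^{41}\max(d_I,d_*)$. This follows from (11), applied to $I$ if $I\in\mathcal B$ and otherwise to the last preceding arc in $\mathcal B$. Thus

$$
|g(x)|\le a_I(U^{41}/s)^m\qquad\text{if }s>U^{41}d_*. \tag{13}
$$

**Step 4: the defect at an endpoint.** We claim that

$$
z\in W\setminus N,\quad |g(z)|\ge G/2,\quad\text{(7) holds at }z
\quad\Longrightarrow\quad D(z)\le\max\{D(0)-c\Delta,\ b\ell\}. \tag{14}
$$

Put $\rho=G^{-1/m}\ge d_*$, so that $\rho_0(z)\ge c\rho$. If $d_{\mathbb T}\le\rho$, apply Lemma 4 with $\Lambda=U^{41}\rho$.

Suppose that $d_{\mathbb T}>\rho$. By (9), $|y^{(i)}(0)|\le Cd_{\mathbb T}^{-i}$. For $1\le l<m$, (5), (10) and (13) yield

$$
|y^{(l)}(z)|\le CU^{41m}d_{\mathbb T}^{-l}+G(U^{41}\rho)^{m-l}+CU^{41m}\int_\rho^\infty\frac{ds}{s^{l+1}}\le CU^{41m}\rho^{-l}.
$$

Hence $\rho_l(z)\le CU^{41m}\rho$, which proves (14).

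**Step 5: where $v$ can be large.** In Steps 5 and 6 we assume $D(0)\le2b\ell$. We single out two kinds of arcs.

* An arc $I$ has *type 1* if it is live and $v\le-\Delta^7/L$ throughout $Q_I$.
* A nonexceptional arc $J$ has *type 2* if there is a live $I\supset J$ with $|J|>U^{-40}|I|$ such that $J$ is the first arc, on the way down from $I$ to $J$, satisfying $d_J\ge\Delta^4d_I$. Fix one such $I=I(J)$.

Let $Z$ be the union of the sets $S_I$ over arcs of either type. We claim that

$$
v\le C\ell\ \text{ on }W\setminus N,\qquad v\le\Delta^{5m+7}/L\ \text{ on }W\setminus(N\cup Z). \tag{15}
$$

Let $z\notin N$. Let $I$ be the last live arc in its chain, and let $x$ be the last point of the geodesic in $Q_I$. If there is no live arc, put $x=0$. By (13), the integral in (5) has modulus at most

$$
G(U^{41}d_*)^m+CU^{41m-B}\Delta\le U^{-2}.
$$

If there is no live arc, then $d_{\mathbb T}\le U^{-B/m}\rho_0(0)$, so $|z|\le U^{-2bn-2}\rho_0(0)$. Our assumption on $D(0)$ gives $|y^{(l)}(0)|\le U^{2bn}\rho_0(0)^{-l}$. Hence $|y(z)-1|\le CU^{-2}$, which suffices.

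Otherwise (9) gives $|y^{(l)}(x)|\le Cd_I^{-l}$. Since $|z-x|\le U^{41}d_I$, we get $v(z)\le C\ell$.

Suppose in addition that $z\notin Z$. Then $|y|\ge e^{-\Delta^7/L}$ somewhere in $Q_I$, while $|y|\le e^{C\Delta^5/L}$ on $Q_I^*$. By the Schwarz–Pick lemma, $y$ has oscillation at most $C\Delta^7/L$ on the hyperbolic $\frac12$-neighbourhood of $Q_I$. Hence

$$
|y^{(l)}(x)|\le C(\Delta^7/L)\,d_I^{-l}\qquad(1\le l<m).
$$

The chain contains no arc of type 2. So its $O(\ell)$ arcs $J\subset I$ with $|J|>U^{-40}|I|$ all have $d_J<\Delta^4d_I$. With the second inequality of (11), this gives $|z-x|\le\Delta^5d_I$. Substitution in (5) proves (15).

**Step 6: the main estimate.** We show that

$$
p\big(Z\cap\{w\ge1\}\big)\le C\ell^4/L. \tag{16}
$$

The positive superharmonic function $\Delta^4w-v$ is at most $C\Delta^5/L$ at $0$, and at least $\Delta^7/L$ on boxes of type 1. By (P1) and (P3), the maximal arcs of type 1 have total length at most $C\Delta^{-2}$. By (P2) and (9), they contribute at most $C/L$ to (16).

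Now let $J$ have type 2, and put $I=I(J)$ and $\varepsilon=|J|/|I|$. By (3),

$$
U^{-40}<\varepsilon\le C\Delta^{-2}.
$$

Choose a conformal map $\chi:\mathbb D\to W$ sending $0$ to a point where $|g|$ is largest on $Q_I$, and put $H=(g\circ\chi)(\chi')^m$. By (10) and Koebe's theorem,

$$
|H(\zeta)|\le C(1-|\zeta|)^{-m},\qquad |H(0)|\ge cU^{-B}.
$$

The set $\chi^{-1}(Q_J)$ contains a disc of radius $c\varepsilon$ at distance comparable to $\varepsilon$ from $\mathbb T$. On this small disc, $|H|\le Ca_J\varepsilon^{-m}$.

For a suitably small $c'$ and large $C'$, the function $\log(C'\varepsilon^{-m}/|H|)$ is positive and superharmonic in $\{|\zeta|<1-c'\varepsilon\}$. Its value at $0$ is at most $C\ell$. Brownian motion from $0$ in this domain hits the small disc with probability at least $c\varepsilon$. Hence $\log^+(1/a_J)\le C\ell/\varepsilon$, and (8) gives

$$
|J|w_J\le C\ell\,|I(J)|/L. \tag{17}
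$$

Group the arcs of type 2 according to $R/2<d_J\le R$, with $R\in2^{\mathbb Z}$. The word "first" in their definition ensures that $|z_{I(J)}-z_J|\le C\ell R$. By area comparison, a disc of radius $R$ contains $z_{I(J)}$ for at most $C\ell^2$ arcs $J$ of the group. Also $d_{I(J)}\le\Delta^{-4}R$.

Lemma 2 therefore bounds the sum of $|I(J)|$ over the group by $C\ell^2$, and by $C\ell^2\Delta^{-2}$ if $R\le d_{\mathbb T}/4$. Since

$$
d_*\le d_J\le\min(U^{20},\,U^{40}d_{\mathbb T}),
$$

there are $O(\Delta)$ groups, of which only $O(\ell)$ have $R>d_{\mathbb T}/4$. Thus $\sum_J|I(J)|\le C\ell^3$. With (17) and (P2), this proves (16).

**Step 7: the path.** Apply Lemma 3 in $W$ with $a=0$ and

$$
E=N\cup\{h\ge U^3\}\cup\{w\ge1\}.
$$

The first two sets have hitting probability $O(U^{-3})$, and the third has hitting probability $O(\Delta/L)$. Since $v\le M$, we may always take $\alpha=-C\Delta^2/L$.

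If $D(0)\le2b\ell$, we take $\alpha=-\delta$ instead. To justify this, cover $\{w\ge1\}\setminus N$ by the closed sets

$$
Z\cap\{w\ge1,\ v\le C\ell\}\qquad\text{and}\qquad\{w\ge1,\ v\le\Delta^{5m+7}/L\},
$$

as (15) permits. By (12) and (16), the sum in Lemma 3 is at most

$$
C\Delta U^{-3}+C\ell^5/L+C\Delta^{5m+8}/L^2\le\delta/2.
$$

We obtain paths in $W\setminus E$ of length at most $U^{22}$ on which $v>\alpha$. They satisfy (7). Choose a sequence of them whose endpoints converge to some $x\in\partial W$.

If $x\in\partial\Omega$, then $|g|\ge G/2$ at a late endpoint, and (14) gives (B).

Otherwise $h(x)\le U^3$, so $x\in\Omega_0$ and $v(x)=\Delta^4w(x)$. A late endpoint $a$ then has $v(a)\ge\Delta^4w(a)/2$. Apply Lemma 3 again, now in $\Omega_0$ and starting from $a$, with

$$
E=\{w\ge1\}\cup\{h\ge U^4/2\},\qquad \alpha=v(a)/2.
$$

Its hypothesis holds because $v\le M$ and $p_a(E)\le w(a)+2/U\le2w(a)$. The new paths have length at most $U^{22}$ and satisfy (7) and $v>\Delta^4/(4L)$. Since $h<U^4/2$ on them, their endpoints approach $\partial\Omega$. Concatenation gives (A). ∎

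## 4. One step for all derivatives up to order $n$

Let $f$ be transcendental entire. From now on put

$$
X_i=\log|f^{(i)}|,\qquad \rho_i=|f^{(i)}/f^{(n)}|^{1/(n-i)},\qquad D_i=\max_{i\le l<n}\log(\rho_l/\rho_i),
$$

the last two for $i<n$. Thus $D_i$ is the defect of $(f^{(i)},n-i)$. Put $\kappa=\Delta^2/L$ and

$$
\Phi_i=X_i-\kappa(D_i-b\ell)^+,\qquad V=\min\big(\{0\}\cup\{\Phi_i-X_0:1\le i<n\}\big).
$$

In $\Phi_i(z)$, the parameters are evaluated at $U=X_n(z)$. As $U$ increases, $\kappa$ decreases and $\ell$ increases; both changes can only increase $\Phi_i$.

Put $A=10n$. Call $z$ *$\tau$-regular* if $f(z),\dots,f^{(n)}(z)$ are nonzero and $D_i(z)\le A^{2i}\tau$ for all $i<n$.

**Proposition 2.** *Let $z$ be $\tau$-regular, with $U=X_n(z)$ large and $\tau\ge L$. Let $r$ be the distance from $z$ to $\{X_n\ge U+\Delta\}$. There is a path in $\{X_n<U+\Delta\}$, of length at most $rU^{24}$, from $z$ to a $\tau$-regular point $z'$ with $X_n(z')\ge U+\Delta-1$.*

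*The path begins with a "slow part", of length at most $e^{-\tau}$, on which*

$$
X_0\ge X_0(z)-C,\qquad X_i-X_0\ge V(z)-C\quad(i<n). \tag{18}
$$

*One of the following holds.*

* *Short step: the slow part is the whole path, $\Phi_0(z')\ge\Phi_0(z)-2\delta$, and $V(z')\ge V(z)-3\delta$.*
* *Long step: the remaining "fast part" starts at a point where $X_n\le U+1$, and on it $X_i\ge U-C\tau$ for all $i\le n$.*

*Proof.* Put $\Lambda=rU^{24}$. Let $j$ be the least index $i<n-1$ with $r\ge\rho_i(z)e^{-A^{2i+1}\tau}$, and put $j=n-1$ if there is none. We shall apply Proposition 1 to $f^{(j)}$.

**A preliminary segment.** By Schwarz's lemma, $|f^{(n)}/f^{(n)}(z)-1|\le2e^{-\Delta}$ within distance $t_1=re^{-2\Delta}$ of $z$. Let $P_i$ be the Taylor polynomial of $f^{(i)}(z+\cdot)$ of degree $n-i$. At distance $t\le t_1$, its error is at most $2e^{U-\Delta}t^{n-i}$.

Choose a unit vector $\xi$ at angular distance at least $c$ from all roots of all the $P_i$. Then $|t\xi-a|\ge c(t+|a|)$ for each root $a$. Factoring $P_i$, we obtain

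$$
cY_i(t)\le|f^{(i)}(z+t\xi)|\le CY_i(t),\qquad Y_i(t)=\sum_{l=i}^n|f^{(l)}(z)|\,t^{l-i}, \tag{19}
$$

for $0\le t\le t_1$ and $i\le n$.

Put $t_0=t_1$ if $Y_j(t_1)\ge UY_j(0)$. Otherwise put $t_0=t_1U^{-3}$, in which case $Y_j(t_0)-Y_j(0)\le U^{-2}Y_j(0)$. Let $z_*=z+t_0\xi$. In both cases

$$
t_0\ge re^{-3\Delta},\qquad X_j(z_*)\ge X_j(z)-CU^{-2},\qquad D_j(z_*)\le D_j(z)+C. \tag{20}
$$

For the last inequality, use (19) to get $\rho_j(z_*)\ge c\max(\rho_j(z),t_0)$ and $\rho_l(z_*)\le C\max(\rho_j(z)e^{D_j(z)},t_0)$ for $l>j$.

**The main part.** Since $Y_l(t)t^{l-i}\le Y_i(t)$ for $l>i$, the function

$$
y(\zeta)=f^{(j)}(z_*+r\zeta)/f^{(j)}(z_*)
$$

satisfies (6) with $m=n-j$. Apply Proposition 1, with $G$ corresponding to the level $X_n=U+\Delta$. Scale the resulting path back and append it to $[z,z_*]$. We call it the main part, and denote its endpoint by $z'$. The total length is at most $\Lambda$.

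*Indices $i<j$.* By (5) and the choice of $j$, along the whole path

$$
|f^{(i)}/f^{(i)}(z)-1|\le Ce^{\Delta+nD_i(z)}\Lambda/\rho_i(z)\le e^{-\tau}. \tag{21}
$$

Hence $\rho_i(z')\ge c\rho_i(z)e^{-\Delta}>C\Lambda$. Lemma 4 gives $D_i(z')\le D_i(z)$, so $\Phi_i(z')\ge\Phi_i(z)-\delta$.

Combining (7) with (19)–(21), we also get

$$
X_i\ge U+(n-i)\log r-2\tau\quad\text{on the main part, for all }i\le n. \tag{22}
$$

*The index $j$.* We have $\rho_j(z')\ge ct_0e^{-\Delta}$, so Lemma 4 gives $D_j(z')\le\max(D_j(z),5\Delta)$. We claim that

$$
\Phi_j(z')\ge\Phi_j(z)-2\delta. \tag{23}
$$

In case (A), the gain $\Delta^4/(4L)$ exceeds the possible increase $5\kappa\Delta$ of the penalty $\kappa(D_j-b\ell)^+$. In case (B) with $D_j(z_*)\le2b\ell$, the new penalty is zero and $X_j$ falls by at most $2\delta$. In case (B) with $D_j(z_*)>2b\ell$, (20) shows that the penalty falls by at least $\kappa\ell$, which exceeds the loss $C\Delta^2/L$. This proves (23).

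*Indices $j<i<n$.* If these exist, then $j<n-1$, so $\rho_l(z)\le re^{2A^{2j+1}\tau}$ for $j\le l<n$. By (5), the same bound holds at $z'$ up to a constant factor, and

$$
X_j\le U+(n-j)\log r+3nA^{2j+1}\tau\quad\text{on the whole path}. \tag{24}
$$

By (22), $\rho_i(z')\ge re^{-3\tau}$. Hence $D_i(z')\le(2A^{2j+1}+4)\tau\le A^{2i}\tau$. We have now shown that $z'$ is $\tau$-regular.

**Slow and fast parts.** Put $r_*=e^{-A^{2n}\tau}$. We first check (18) on the preliminary segment for $t\le r_*$. By (19), $X_i\ge X_i(z)-C$ there for all $i$. If $t<\rho_0(z)e^{-A\tau}$, then $Y_0(t)\le2Y_0(0)$, and (18) follows. Otherwise

$$
Y_0(t)\le Ce^{U+n(A+1)\tau}t^n,\qquad Y_i(t)\ge e^Ut^{n-i},
$$

so $X_i\ge X_0$ for $1\le i<n$. Again (18) follows.

If $r\ge r_*$, take the slow part to be the segment $0\le t\le\min(t_0,r_*)$. By (19) and (22), the step is long.

If $r<r_*$, the whole path has length at most $e^{-\tau}$. For $j<i<n$, (22) and (24) show that everywhere on the main part $X_i$ exceeds, by at least $\tau$, the maximum of $X_j$ over the whole path. Every penalty at $z'$ is at most $\tau$. If $j=0$, these facts, (7) and (23) give all the assertions for a short step. If $j\ge1$, we use in addition that $X_0$ stays within $\delta$ of $X_0(z)$, by (21), and that $X_i\ge X_i(z)-C$ and $\Phi_i(z')\ge\Phi_i(z)-2\delta$ for $i\le j$. ∎

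## 5. Proof of the theorem

Call $z$ *$(n,\varepsilon)$-good* if, with $T=X_0(z)$,

$$
\log(2+|z|)\le\varepsilon T,\qquad |X_i(z)-T|\le\varepsilon T\quad(i<n),\qquad X_n(z)\ge(1-\varepsilon)T.
$$

In particular $T\ge(\log2)/\varepsilon$.

**Proposition 3.** *Given $f$, $n$ and $0<\eta<1/2$, there is $\varepsilon>0$ with the following property. From every $(n,\varepsilon)$-good point there is a path $\Gamma$ to $\infty$ on which*

$$
X_0\ge\eta^{-1}\log(2+|z|),\qquad X_i\ge(1-\eta)X_0\quad(i<n), \tag{25}
$$

*and $\int_\Gamma|f|^{-\eta}|dz|\le\eta$. Moreover, $\Gamma$ contains $(n+1,\varepsilon')$-good points for every $\varepsilon'>0$.*

*Proof.* Let $z_0$ be $(n,\varepsilon)$-good and $T=X_0(z_0)$. For $i<l<n$, at $z_0$ we have

$$
\log\frac{\rho_l}{\rho_i}\le(T-X_n)\Big(\frac1{n-l}-\frac1{n-i}\Big)+2\varepsilon T\le3\varepsilon T.
$$

We may therefore iterate Proposition 2. It gives points $z_k$, where step $k$ runs from $z_k$ to $z_{k+1}$ and uses

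$$
U_k=X_n(z_k),\qquad \tau_k=\max(3\varepsilon T,\,L_k).
$$

Subscripts on parameters refer to $U_k$. Since $U_{k+1}-U_k\ge\Delta_k-1$, we have $z_k\to\infty$ and

$$
\sum_k\big(\delta_k+e^{-\tau_k}\big)\le C\int_{U_0}^\infty\frac{dU}{U\log^3U}\longrightarrow0\qquad(\varepsilon\to0). \tag{26}
$$

Below, $o(1)$ tends to zero as $\varepsilon\to0$, uniformly in $k$ and $z_0$. In (27) and (28), it also tends to zero as $k\to\infty$ with $z_0$ fixed.

The logarithm of the maximum modulus of $f^{(n)}$ is convex in the logarithm of the radius, and its slope tends to infinity. Hence the distance $r_k$ of Proposition 2 is at most $(2+|z_k|)e^{o(\Delta_k)}$. So is the length of step $k$, since $U_k^{24}=e^{o(\Delta_k)}$. Summing the resulting increments of $\log(2+|z_k|)$ gives

$$
2+|z_0|+\text{length of steps }0,\dots,k\ \le\ e^{o(U_k)}. \tag{27}
$$

Taylor's formula from $z_0$ now gives $X_i\le(1+o(1))U_k$ on step $k$, for $i\le n$. Since $\tau_k=o(U_k)$,

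$$
X_i=(1+o(1))U_k\quad(i\le n)\quad\text{on the fast part of step }k. \tag{28}
$$

For small $\varepsilon$, this proves (25) on the fast parts. They contribute at most $\sum_ke^{-\eta U_k/2}$ to the integral, and this sum tends to zero with $\varepsilon$.

Consider the slow part of step $k$. Let $s<k$ be the last preceding long step and put $T'=U_s$. If there is none, put $s=-1$ and $T'=T$. At $z_{s+1}$ we have

$$
\Phi_0\ge(1-o(1))T',\qquad V\ge-o(T'),\qquad \log(2+|z|)=o(T').
$$

The intervening steps are short. By (26), they lower $\Phi_0$ and $V$ by at most $1$ in total, and all the slow parts together have length at most $1$. Thus (18) gives

$$
X_0\ge(1-o(1))T',\qquad X_i\ge X_0-o(T')\quad(i<n),\qquad \log(2+|z|)=o(T')
$$

on the slow part of step $k$. This proves (25) there. By (26), the contribution of the slow parts to the integral also tends to zero with $\varepsilon$.

There are infinitely many long steps, because $z_k\to\infty$ and the slow parts have finite total length. The bounds above then show that $X_0\to\infty$ along $\Gamma$, so $\Gamma$ tends to $\infty$.

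Finally, on the fast part of a long step $k$, the modulus $|f^{(n)}|$ increases by at least $e^{U_k}$ over a length at most $e^{o(U_k)}$. Some point of that part therefore has $X_{n+1}\ge(1-o(1))U_k$, as $k\to\infty$. By (27) and (28), this point is $(n+1,\varepsilon')$-good for large $k$. ∎

*Proof of the Theorem.* Let $\varepsilon_n$ correspond to $\eta_n=2^{-n-1}$ in Proposition 3. At a maximum modulus point of $f$ on a large circle, $|f'(z)|\ge|f(z)|/|z|$. Since $f$ is transcendental, such a point is $(1,\varepsilon_1)$-good when the circle is large enough.

Start there. Having reached an $(n,\varepsilon_n)$-good point, follow the path of Proposition 3 to an $(n+1,\varepsilon_{n+1})$-good point, and call this piece $\gamma_n$. Let $\gamma$ be the concatenation of the pieces.

On $\gamma_n$ we have $X_0\ge2^{n+1}\log(2+|z|)$. Since $f$ is bounded on compact sets, $\gamma$ tends to $\infty$. For fixed $m$, the inequalities (25) on the pieces with $n>m$ give (2) and the first part of (1).

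For fixed $m$ and $\lambda>0$, and all large $n$, we have $|f^{(m)}|^{-\lambda}\le|f|^{-\eta_n}$ on $\gamma_n$. As $\sum\eta_n<\infty$, the integral in (1) converges at infinity.

A sufficiently fine polygonal approximation of $\gamma$ preserves these conclusions. It can be chosen to avoid the countably many zeros of $f$ and its derivatives. Every integral in (1) is then finite over the whole path. ∎

## References

[BE] W. Bergweiler and A. Eremenko, *A property of the derivative of an entire function*, Ann. Acad. Sci. Fenn. Math. 37 (2012), 301–307.

[D] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[GM] J. B. Garnett and D. E. Marshall, *Harmonic Measure*, Cambridge University Press, 2005.

[Go] A. Ya. Gordon, *Strong unboundedness of unbounded analytic functions*, Proc. Amer. Math. Soc. 122 (1994), 525–529.

[Gu] G. G. Gundersen, *Questions on meromorphic functions and complex differential equations*, arXiv:1509.02225.

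[L1] J. K. Langley, *Composite Bank–Laine functions and a question of Rubel*, Trans. Amer. Math. Soc. 354 (2002), 1177–1191.

[L2] J. K. Langley, *Complex flows, escape to infinity and a question of Rubel*, Ann. Fenn. Math. 47 (2022), 885–894.

[LR] J. K. Langley and L. A. Rubel, *Some problems about unbounded analytic functions*, in *Linear and Complex Analysis Problem Book*, Lecture Notes in Math. 1043, Springer, 1984, 595–596.

[LRW] J. Lewis, J. Rossi and A. Weitsman, *On the growth of subharmonic functions along paths*, Ark. Mat. 22 (1984), 109–119.

[Ma] C. MacMahon, *On simply connected domains supporting an unbounded analytic function with bounded derivative*, arXiv:2609.20607.
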